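\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\mathrm e}
\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An elementary approach to exponentially small splitting]{An elementary approach to exponentially small splitting: The generic zero-Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of Kristiansen's formula for the exponentially small splitting of the one-dimensional invariant manifolds near a real-analytic zero-Hopf bifurcation. One contraction, on a domain that does not depend on the small parameter $\epsilon$, produces both the perturbed and the unperturbed manifolds. Their difference is then found from a scalar linear equation. No inner problem, matching, formal series, Borel summation or Fenichel theory is needed. The proof also shows that the formula needs one correction: its amplitude is smooth at $\epsilon=0$ only after the exponent of the algebraic prefactor is allowed to depend on $\epsilon$. We express this exponent through the eigenvalues of the two saddle-foci, and we determine exactly when it can be replaced by a constant.
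\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the breakdown of the one-dimensional heteroclinic connection near a generic zero-Hopf point, that is, an equilibrium in $\mathbb R^3$ with eigenvalues $0,\pm i$. We start from the normal form used in \cite{K}, see also \cite{BCS,GH}:
\begin{equation}\label{model}
\begin{aligned}
 x' &=x^2-\epsilon^2+a (y^2 +z^2) + F(x,y,z,\epsilon),\\
 y'&= b(\sigma \epsilon -x ) y +  z+G(x,y,z,\epsilon),\\
 z'&= b(\sigma \epsilon- x) z -  y+H(x,y,z,\epsilon).
\end{aligned}
\end{equation}
It arises from the two-parameter unfolding by writing the parameters as $\mu=\epsilon^2$ and $\nu=b\sigma\epsilon$. The functions $F,G,H$ are real-analytic near the origin, and
\begin{equation}\label{hyp1}
F,G,H=\OO(|(x,y,z,\epsilon)|^3),\qquad F(x,0,0,\epsilon)=F_0x^3+\OO(|(x,\epsilon)|^4).
\end{equation}
The real numbers $a,b,\sigma,F_0$ are fixed, with
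\begin{equation}\label{hyp2}
b>0,\qquad -1<\sigma<1.
\end{equation}
For $0<\epsilon\ll1$ there are two equilibria $E^\pm(\epsilon)$ near the origin, see Section~\ref{sec:inv}. Their eigenvalues are $\alpha^\pm,\beta^\pm,\overline{\beta^\pm}$, where
\begin{equation}\label{eig}
\alpha^\pm=\pm2\epsilon+\OO(\epsilon^2),\qquad \beta^\pm=i+b(\sigma\mp1)\epsilon+\OO(\epsilon^2).
\end{equation}
Hence $\mathbf W^u(E^+)$ and $\mathbf W^s(E^-)$ are one-dimensional. We write $m^+(0,\epsilon)$ and $m^-(0,\epsilon)$ for the $(y,z)$-coordinates of the points where they first meet $\{x=0\}$, and put $d(\epsilon):=|m^+(0,\epsilon)-m^-(0,\epsilon)|$.

Baldom\'a, Castej\'on and Seara \cite{BCS} proved that
\[
d(\epsilon)=\epsilon^{-b}\e^{-\frac{\pi}{2\epsilon}}\left(C_0+\OO(1/\log\epsilon^{-1})\right),\qquad C_0\ge0.
\]
They continue the manifolds in complex time and match them with solutions of an inner equation. Kristiansen \cite{K} gave a second proof, set in the complexified phase space and based on blowup. There the role of the inner solutions is played by the \emph{unperturbed manifolds}. These are the invariant graphs
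\[
(y,z)=\psi_0^\pm(x)=\OO(x^3)
\]
of \eqref{model} with $\epsilon=0$ that are holomorphic for $\pm\re x>0$, $|x|$ small. We prove their existence and uniqueness in Lemma~\ref{lem:ident}. (In \cite{K} they are defined on wider sectors; by uniqueness, they are the same manifolds.) The main theorem of \cite{K} states that if $\psi_0^\pm$ are non-analytic at the origin, then
\begin{equation}\label{frozen}
m^+(0,\epsilon)-m^-(0,\epsilon)=\e^{-\frac{\pi}{2\epsilon}}\re\left[\epsilon^{-(b+iF_0)}\begin{pmatrix}\e^{\phi_0(\epsilon)+\epsilon\phi_1(\epsilon)}\\ i\e^{\phi_0(\epsilon)}\end{pmatrix}\right]\ne0,
\end{equation}
with $\phi_0,\phi_1\in C^\infty([0,\epsilon_0);\mathbb C)$.

\subsection{Main results}
Our aim is an elementary proof of this theorem, including the $C^\infty$-smoothness. One correction to the statement is unavoidable. The exponent $b+iF_0$ is only the limit, as $\epsilon\to0$, of the true exponent
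\begin{equation}\label{kappa}
\kappa(\epsilon):=-\frac{\beta^+}{\alpha^+}-\frac{\beta^-}{\alpha^-}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{hyp1} and \eqref{hyp2}. Then $\kappa$ extends analytically to $\epsilon=0$, with $\kappa(0)=b+iF_0$. Assume also that the unperturbed manifolds are non-analytic at the origin. Then there are $\epsilon_0>0$ and $C^\infty$-functions $\phi_0,\phi_1:[0,\epsilon_0)\to\mathbb C$ such that, for every $\epsilon\in(0,\epsilon_0)$, the points $m^\pm(0,\epsilon)$ exist, are distinct, and satisfy
\begin{equation}\label{asymp}
m^+(0,\epsilon)-m^-(0,\epsilon)=\e^{-\frac{\pi}{2\epsilon}}\re\left[\epsilon^{-\kappa(\epsilon)}\begin{pmatrix}\e^{\phi_0(\epsilon)+\epsilon\phi_1(\epsilon)}\\ i\e^{\phi_0(\epsilon)}\end{pmatrix}\right].
\end{equation}
In particular, $d(\epsilon)=\epsilon^{-\re\kappa(\epsilon)}\e^{-\frac{\pi}{2\epsilon}}(C_0+\OO(\epsilon))$ with $C_0=\e^{\re\phi_0(0)}>0$.
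\end{theorem}

Thus \eqref{frozen} always holds once the explicit term $(\kappa(\epsilon)-\kappa(0))\log\epsilon^{-1}=\OO(\epsilon\log\epsilon^{-1})$ is added to the smooth function $\phi_0$. No other choice of $\phi_0,\phi_1$ can absorb this term:

\begin{proposition}\label{prop:frozen}
Under the assumptions of Theorem~\ref{thm:main}, formula \eqref{frozen} holds with functions $\phi_0,\phi_1$ that are $C^\infty$ up to $\epsilon=0$ if and only if $\kappa$ is constant. For all $b$ and $\sigma$ as in \eqref{hyp2}, there are systems satisfying these assumptions for which $\kappa$ is not constant.
\end{proposition}

So the statement in \cite{K}, read literally, is false in general, and Theorem~\ref{thm:main} reduces to it in every case where it is true.

\begin{remark}
The logarithm is lost in \cite[Section 5.2]{K}, where integrals of the form $\int_0^\delta\OO(v^2+\epsilon^2)(v^2+\epsilon^2)^{-1}dv$ are taken to be smooth in $\epsilon$. A term $\epsilon v$ in the numerator contributes $\epsilon\log\epsilon^{-1}$. The leading order of the splitting is not affected.
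\end{remark}

\subsection{A summary of our approach}
A substitution turns the equation for invariant graphs over $x$ into
\[
q(x,\epsilon)\frac{du}{dx}-\Omega u=\text{small},\qquad q=x^2-\epsilon^2+\cdots,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We study this equation on the part of a disc that lies to the right of the imaginary axis. The vector field $-q$ points into this domain, and it still does so after a rotation by $\pm\pi/12$. Integration along the rotated orbits turns the oscillation due to $\Omega$ into exponential decay. Therefore $q\frac{d}{dx}-\Omega$ has an inverse of norm at most $6$, uniformly down to $\epsilon=0$.

This one bound gives the invariant manifolds for $\epsilon>0$ and for $\epsilon=0$. Applied to the differentiated equation, it also shows that on the imaginary axis they are $C^\infty$ in the original variables $(x,\epsilon)$, up to and including $(0,0)$. The scales $x\sim\epsilon$ and $x\sim1$ therefore never have to be separated. This replaces the Borel--Laplace summation, the scaling chart, the formal series and the continuation along elliptic paths in \cite[Sections 2--4]{K}.

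A suitable component of the difference of the manifolds then solves a scalar linear equation. Its coefficient is the sum of a smooth function and a meromorphic function with two simple poles. The difference of the two residues gives $\e^{-\pi/(2\epsilon)}$, and their sum gives $\epsilon^{-\kappa(\epsilon)}$.

\subsection{Discussion}
Several ideas are taken from \cite{K}. These are to write the manifolds as graphs over complex $x$, to compare them at a fixed point $x=i\delta$, to carry the difference down the imaginary axis with the help of a Riccati equation, and to obtain nondegeneracy from non-analyticity. The follow-up paper \cite{K2} applies the blowup method of \cite{K} in higher co-dimension.

Our construction of the manifolds is closest to the theory of confluent singularities, see Glutsyuk \cite{G}, Rousseau and Teyssier \cite{RT} and Klime\v s \cite{Kl}. In that theory it is known that invariant manifolds of an unfolded saddle-node converge to sectorial center manifolds, and orbits of rotated vector fields are a standard tool. A version of the substitution \eqref{subst} appears in \cite{Kl}. For $\epsilon=0$, integration along rotated rays is the classical way to solve an equation near an irregular singular point.

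What we add is the simple fixed domain, the direct proof of smoothness, and the resulting residue computation with the exponent \eqref{kappa}. We use no result from the papers above. The proof of Theorem~\ref{thm:main} needs only the contraction principle and basic facts about holomorphic functions and ordinary differential equations.

\subsection{Overview}
In Section~\ref{sec:inv}, we prepare the invariance equation and identify $\kappa$. In Section~\ref{sec:man}, we construct the invariant manifolds, see Proposition~\ref{prop:u}. In Section~\ref{sec:diff}, we study their difference and complete the proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:frozen} is proved in Appendix~\ref{app}, which includes an example that can be solved in closed form.

\section{The invariance equation}\label{sec:inv}
Put $w=(y,z)^{\mathrm T}$ and write \eqref{model} as $x'=P(x,w,\epsilon)$, $w'=R(x,w,\epsilon)$. A graph $w=w(x)$ is invariant if
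\begin{equation}\label{inv0}
P(x,w,\epsilon)\,w_x=R(x,w,\epsilon).
\end{equation}
Variables in subscripts denote partial derivatives, $|\cdot|$ is the Euclidean norm, and $\OO_n$ stands for $\OO(|x|^n+|\epsilon|^n)$. All variables may be complex.

Since $R_w=\Omega$ at the origin, the implicit function theorem gives a real-analytic solution $w=h(x,\epsilon)=\OO_3$ of $R=0$. By \eqref{hyp1},
\begin{equation}\label{q}
q(x,\epsilon):=P(x,h(x,\epsilon),\epsilon)=x^2-\epsilon^2+F_0x^3+\OO_4.
\end{equation}
As $\epsilon^{-2}q(\epsilon s,\epsilon)=s^2-1+\OO(\epsilon)$, the function $q$ has zeros $x^\pm(\epsilon)=\pm\epsilon+\OO(\epsilon^2)$ that are real-analytic in $\epsilon$. By Rouch\'e's theorem it has no others near the origin. The equilibria are $E^\pm=(x^\pm,h(x^\pm,\epsilon))$. Their Jacobians are $\operatorname{diag}(\pm2\epsilon,\Omega+b(\sigma\mp1)\epsilon\Id)+\OO(\epsilon^2)$, which gives \eqref{eig}.

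We now substitute
\begin{equation}\label{subst}
w=h(x,\epsilon)+q(x,\epsilon)u,\qquad |u|\le2.
\end{equation}
Let $\widehat P$ and $\widehat R$ be the averages of $P_w$ and $R_w$ over the segment from $h$ to $h+qu$. Then
\begin{equation}\label{PR}
P=q\,(1+\widehat Pu),\qquad R=q\,\widehat Ru,\qquad \widehat P=\OO_2,\qquad \widehat R=\Omega+b(\sigma\epsilon-x)\Id+\OO_2.
\end{equation}
Cancelling the factor $q$ in \eqref{inv0}, we arrive at
\begin{equation}\label{inv}
q\,u_x=f(x,u,\epsilon):=\frac{\widehat Ru}{1+\widehat Pu}-h_x-q_xu.
\end{equation}
For $(x,\epsilon)$ small and $|u|\le 2$, the function $f$ is holomorphic, is real for real arguments, and satisfies
\begin{equation}\label{f}
f(x,u,\epsilon)=\Omega u+\big(b\sigma\epsilon-(b+2)x\big)u+\OO_2.
\end{equation}

Let $u=u_0(x,\epsilon)=\OO_2$ be the analytic solution of $f=0$, and put $A_0:=f_u(x,u_0,\epsilon)$. By \eqref{f}, $A_0$ has analytic eigenvalues and eigenvectors
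\begin{equation}\label{lambda}
\lambda_{1,2}(x,\epsilon)=\pm i+b\sigma\epsilon-(b+2)x+\OO_2,\qquad e_{1,2}(x,\epsilon)=\begin{pmatrix}1\\ \pm i+\OO_2\end{pmatrix},
\end{equation}
with $e_2=\overline{e_1}$ for real $(x,\epsilon)$.

\begin{lemma}\label{lem:res}
Let $\eta^\pm(\epsilon)$ be the residue of $\lambda_1/q$ at $x=x^\pm$. Then $\eta^\pm\mp\frac{i}{2\epsilon}$ is analytic at $\epsilon=0$, and
\[
\eta^++\eta^-=-\kappa-2.
\]
Moreover, $\kappa$ is analytic at $\epsilon=0$ and $\kappa(0)=b+iF_0$.
\end{lemma}
\begin{proof}
The first claim follows from $\eta^\pm=\lambda_1(x^\pm,\epsilon)/q_x(x^\pm,\epsilon)$. Next, fix $\epsilon>0$ and $x=x^\pm$, and evaluate all derivatives of $P$ and $R$ at $E^\pm$. Then $\widehat P=P_w$, $\widehat R=R_w$, $P_x+P_wh_x=q_x$ and $R_x+R_wh_x=0$. In terms of the slope $p:=h_x+q_xu$, this gives
\[
f=\frac{R_x+R_wp}{P_x+P_wp}-p.
\]
At $u=u_0$ we have $f=0$. So $(1,p)$ is a real eigenvector of the Jacobian, and its eigenvalue $P_x+P_wp=q_x(1+P_wu_0)$ must be $\alpha^\pm$. Differentiation in $u$ now gives
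\[
A_0=q_x\left(\frac{R_w-pP_w}{\alpha^\pm}-\Id\right).
\]
The matrix $R_w-pP_w$ represents the Jacobian on the quotient by this eigenvector, so its eigenvalues are $\beta^\pm$ and $\overline{\beta^\pm}$. Since $q_x/\alpha^\pm$ is close to $1$, we get $\lambda_1=q_x(\beta^\pm/\alpha^\pm-1)$, and hence $\eta^++\eta^-=-\kappa-2$.

Finally, $\eta^++\eta^-=\frac1{2\pi i}\oint(\lambda_1/q)\,dx$ over a small fixed circle. This integral is analytic in $\epsilon$. By \eqref{q} and \eqref{lambda}, its value at $\epsilon=0$ is $-(b+2)-iF_0$.
\end{proof}

\section{The perturbed and the unperturbed invariant manifolds}\label{sec:man}
For $r>0$, consider the convex sets
\[
K_r:=\{x\in\mathbb C:\re x>0,\ |x-r|<2r\},\qquad V_r:=\{t\e^{i\theta}:0\le t\le \tfrac r{10},\ |\theta|\le\tfrac1{10}\}.
\]
Both increase with $r$. The set $K_r$ lies in $|x|<3r$ and contains every $x$ with $\re x>0$ and $|x|\le r$. We write $\|\cdot\|_r$ for the supremum norm on $K_r$.

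\begin{lemma}\label{lem:lin}
Let $r>0$ be small enough and let $\epsilon\in V_r$. For every bounded holomorphic $g:K_r\to\mathbb C^2$, the equation
\[
qZ_x-\Omega Z=g
\]
has exactly one bounded holomorphic solution $Z=\mathcal S_\epsilon g$, and $\|Z\|_r\le6\|g\|_r$.
\end{lemma}
\begin{proof}
We first show that $q$ makes an angle of less than $5\pi/12$ with the outer normal on both pieces of $\partial K_r$, except at $(x,\epsilon)=(0,0)$, where $q=0$.

On the vertical side $x=iv$, the outer normal is $-1$. We have $|v^2+\epsilon^2|\ge\frac12(v^2+|\epsilon|^2)$, and therefore
\begin{equation}\label{arg}
-q=(v^2+\epsilon^2)(1+\OO(r)),\qquad|\arg(-q)|\le\tfrac15+\OO(r)<\tfrac\pi3.
\end{equation}
On the circular arc, the outer normal has the direction $x-r$, and
\[
\re\big(x^2\,\overline{(x-r)}\big)=r|x|^2+3r^2\re x\ge\tfrac12|x|^2|x-r|.
\]
So $x^2$ makes an angle of at most $\pi/3$ with the normal. Since $|x|\ge r$ on the arc, we also have $|q/x^2-1|\le\frac1{100}+\OO(r)$. The claim follows.

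The matrix $\Omega$ is unitarily diagonalizable and $4\sqrt2<6$. It therefore suffices to solve the scalar equations $qZ_x-\ell Z=g$, $\ell=\pm i$, with the bound $4$. Put $\omega=\e^{\ell\pi/12}$, so that
\[
\re(\ell\omega)=-\sin\tfrac\pi{12}<-\tfrac14.
\]
By the claim, the vector field $\dot x=-\omega q(x,\epsilon)$ points strictly into $K_r$ at each boundary point that is not an equilibrium. Its flow $\varphi_s$ thus maps $K_r$ holomorphically into itself for all $s\ge0$. For any holomorphic $Z$,
\begin{equation}\label{along}
\frac{d}{ds}\left(\e^{\ell\omega s}Z(\varphi_s(x))\right)=-\omega\,\e^{\ell\omega s}\,(qZ_x-\ell Z)(\varphi_s(x)).
\end{equation}
Hence a bounded solution must be given by
\begin{equation}\label{S}
Z(x)=\omega\int_0^\infty\e^{\ell\omega t}g(\varphi_t(x))\,dt.
\end{equation}
Conversely, \eqref{S} defines a holomorphic function with $\|Z\|_r\le4\|g\|_r$ and
\[
\e^{\ell\omega s}Z(\varphi_s(x))=\omega\int_s^\infty\e^{\ell\omega t}g(\varphi_t(x))\,dt.
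\]
Differentiating at $s=0$ and using \eqref{along}, we see that $Z$ is a solution.
\end{proof}

\begin{proposition}\label{prop:u}
For all small enough $r>0$ the following holds.
\begin{enumerate}
\item For each $\epsilon\in V_r$, equation \eqref{inv} has exactly one holomorphic solution $u^\pm(\cdot,\epsilon)$ on $\pm K_r$ with $|u^\pm|\le1$. It satisfies $u^\pm=\OO(r)$, and $u^\pm(\overline x,\epsilon)=\overline{u^\pm(x,\epsilon)}$ if $\epsilon$ is real.
\item The function $u^\pm$ extends continuously to the closure of $(\pm K_r)\times V_r$, and $u^\pm(iv,\epsilon)$ is $C^\infty$ for $(v,\epsilon)\in[0,r]\times[0,\frac r{20}]$.
\end{enumerate}
\end{proposition}
\begin{proof}
The reflection $x\mapsto-x$ preserves the form $q=x^2-\epsilon^2+\OO_3$ and replaces $\Omega$ by $-\Omega$. This does not affect Lemma~\ref{lem:lin}, so it suffices to treat $u=u^+$.

(1) Put $N:=f-\Omega u$. By \eqref{f}, both $N$ and $N_u$ are $\OO(r)$ for $x\in K_r$, $\epsilon\in V_r$ and $|u|\le1$. Hence $u\mapsto\mathcal S_\epsilon N(\cdot,u(\cdot),\epsilon)$ is a contraction of the ball $\|u\|_r\le1$ of holomorphic functions. Its fixed point is the desired solution, and it is $\OO(r)$. The symmetry follows from uniqueness. By \eqref{S}, the iterates of $u=0$ are continuous on $K_r\times V_r$ and holomorphic in its interior. They converge uniformly, so the same is true of $u$.

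(2) Let $\epsilon\in\operatorname{int}V_r$. Then \eqref{inv} is regular on $\partial K_r$, and $|u|\le1$. So $u$ continues across $\partial K_r$, holomorphically in $(x,\epsilon)$. In particular, every partial derivative of $u$ is bounded on $K_r$ for fixed $\epsilon$. We need bounds that are uniform in $\epsilon$.

Order the derivatives $Z=\partial_x^j\partial_\epsilon^lu$, $j+l\ge1$, first by $j+l$ and then by $l$. Differentiating $qu_x-\Omega u=N$ gives
\begin{equation}\label{der}
qZ_x-\Omega Z=(N_u-jq_x\Id)Z+Q_{jl}.
\end{equation}
Here $Q_{jl}$ is a polynomial in the derivatives that precede $Z$. Indeed, the only other term of order $j+l$ is $lq_\epsilon\,\partial_x^{j+1}\partial_\epsilon^{l-1}u$. The coefficients of $Q_{jl}$ are built from derivatives of $q$ and $N$, so they are bounded.

Given $n\in\mathbb N$, choose $\rho\in(0,r]$ such that $|N_u|+n|q_x|\le\frac1{12}$ on $K_\rho\times V_\rho$. For $j+l\le n$ and $\epsilon\in\operatorname{int}V_\rho$, Lemma~\ref{lem:lin} on $K_\rho$ gives
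\[
\|Z\|_\rho\le\tfrac12\|Z\|_\rho+6\|Q_{jl}\|_\rho.
\]
By induction, all derivatives of order at most $n$ are bounded on $K_\rho\times\operatorname{int}V_\rho$.

For $n=1$ we may take $\rho=r$, since $r$ is small. Thus $u$ is Lipschitz on the convex set $K_r\times V_r$ and extends to its closure. For general $n$, the bounds hold in particular for $x\in[0,i\rho]$ and $0<\epsilon<\rho/10$. They extend to $x\in[i\rho,ir]$ by Gronwall's inequality, because $q$ is bounded away from zero there. The remaining values of $\epsilon$ are covered by compactness. So every derivative of $u(iv,\epsilon)$ is bounded on $[0,r]\times(0,\frac r{20}]$, which proves smoothness on the closed rectangle.
\end{proof}

We fix such an $r$ and define
\begin{equation}\label{m}
m^\pm(x,\epsilon):=h(x,\epsilon)+q(x,\epsilon)u^\pm(x,\epsilon).
\end{equation}
This agrees with the notation of the introduction:

\begin{lemma}\label{lem:ident}
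The unperturbed manifolds exist, are unique as germs, and are given by $\psi_0^\pm=m^\pm(\cdot,0)$. For $0<\epsilon\ll1$, the manifolds $\mathbf W^u(E^+)$ and $\mathbf W^s(E^-)$ first meet $\{x=0\}$ at $w=m^+(0,\epsilon)$ and $w=m^-(0,\epsilon)$, respectively.
\end{lemma}
\begin{proof}
By uniqueness, decreasing $r$ only restricts $u^\pm$. The bound $u^\pm=\OO(r)$ therefore gives $u^\pm(x,0)=\OO(x)$, and so $m^\pm(x,0)=\OO(x^3)$. Conversely, let $\psi=\OO(x^3)$ be a holomorphic invariant graph for $\epsilon=0$ over a half-disc $\pm\re x>0$. Then $(\psi-h)/q=\OO(x)$ solves \eqref{inv}, so it equals $u^\pm(\cdot,0)$ near the origin.

Let $\epsilon>0$. The graph of $m^+$ over $[0,r]$ is real, is invariant, and contains $E^+$. By \eqref{PR}, the flow on it is $x'=q(1+\OO_2)$, which has the sign of $x-x^+$. So all its points tend to $E^+$ in backward time, and the graph is a piece of the one-dimensional manifold $\mathbf W^u(E^+)$. Along its left branch, $x$ decreases monotonically to $0$. The argument for $m^-$ is the same with time reversed.
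\end{proof}

\section{A scalar equation for the difference}\label{sec:diff}
From now on $x=iv$ with $v\ge0$, and $\epsilon\ge0$. We write $\partial_x=-i\partial_v$. A function is called \emph{smooth} if it is $C^\infty$ in $(v,\epsilon)$, up to and including $v=0$ and $\epsilon=0$. Let $T=(e_1,e_2)$ be the matrix of eigenvectors from \eqref{lambda}. By Proposition~\ref{prop:u},
\[
\Delta=(\Delta_1,\Delta_2)^{\mathrm T}:=T^{-1}(u^+-u^-)
\]
is smooth.

\begin{lemma}\label{lem:B}
There is a smooth matrix $B=(B_{jk})$ such that
\begin{equation}\label{Delta}
q\Delta_x=\big(\operatorname{diag}(\lambda_1,\lambda_2)+qB\big)\Delta.
\end{equation}
\end{lemma}
\begin{proof}
We have
\[
qu^\pm_x=f(x,u^\pm,\epsilon)-f(x,u_0,\epsilon)=(\Omega+\OO_1)(u^\pm-u_0),
\]
where the matrix on the right, an average of $f_u$, is smooth and invertible. Hence $u^\pm-u_0$ is $q$ times a smooth function. Next,
\[
q(u^+-u^-)_x=A\,(u^+-u^-),\qquad A:=\int_0^1f_u\big(x,su^++(1-s)u^-,\epsilon\big)\,ds.
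\]
By the previous observation, $A-A_0$ is $q$ times a smooth matrix. Therefore \eqref{Delta} holds with $B=T^{-1}q^{-1}(A-A_0)T-T^{-1}T_x$.
\end{proof}

\begin{lemma}\label{lem:Y}
There are $\delta\in(0,r)$, $\epsilon_0>0$ and smooth scalar functions $Y$ and $c$ on $[0,i\delta]\times[0,\epsilon_0]$, with $|Y|\le\frac12$ and $Y(0,0)=0$, such that $\xi:=\Delta_1+Y\Delta_2$ satisfies
\begin{equation}\label{xi}
q\xi_x=(\lambda_1+qc)\,\xi.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Delta}, equation \eqref{xi} holds with $c=B_{11}+YB_{21}$ provided that
\begin{equation}\label{ric}
qY_x-2iY=M:=(\lambda_1-\lambda_2-2i)Y+q\left(B_{21}Y^2+(B_{11}-B_{22})Y-B_{12}\right).
\end{equation}
For $|Y|\le1$, both $M$ and $M_Y$ are $\OO_1$. We choose $\delta$ and $\epsilon_0\le\frac r{20}$ so that $|M|\le\frac12$ there.

We use the following estimate. If $\epsilon>0$, $0\le v_0<v_1\le\delta$, and $Z$ is a $C^1$-function on $J=[iv_0,iv_1]$, then
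\begin{equation}\label{max}
\max_J|Z|\le\max\Big\{|Z(iv_1)|,\ \max_J|g|\Big\},\qquad g:=qZ_x-2iZ.
\end{equation}
Indeed, suppose that $|Z|$ has a positive maximum at a point with $v<v_1$. There
\[
0\ge\re\frac{Z_v}{Z}=\re\left(\frac{-2}{q}+\frac{ig}{qZ}\right)\ge\frac1{|q|}\left(1-\frac{|g|}{|Z|}\right),
\]
by \eqref{arg}. So $|Z|\le|g|$ at that point, which proves \eqref{max}.

For $\epsilon>0$, we solve \eqref{ric} for decreasing $v$, starting from $Y(i\delta,\epsilon)=0$. As long as $|Y|\le1$, the estimate \eqref{max} gives $|Y|\le\frac12$. Hence $Y$ exists on all of $[0,i\delta]$ and obeys this bound.

Smoothness follows as in Proposition~\ref{prop:u}. Given $n$, choose $0<\rho<\min(\delta,\epsilon_0)$ such that $|M_Y|+n|q_x|\le\frac12$ for $v,\epsilon\le\rho$. Where $v\ge\rho$ or $\epsilon\ge\rho$, the initial value problem is regular, so all derivatives of $Y$ are bounded. On the remaining square, $Z=\partial_x^j\partial_\epsilon^lY$ satisfies \eqref{der} with $2i$ and $M$ in place of $\Omega$ and $N$. For $1\le j+l\le n$, the estimate \eqref{max} on $[0,i\rho]$ gives
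\[
\max|Z|\le|Z(i\rho,\epsilon)|+\tfrac12\max|Z|+\max|Q_{jl}|.
\]
By induction, these derivatives are bounded uniformly in $\epsilon>0$. Since $n$ is arbitrary, $Y$ extends smoothly to $\epsilon=0$. Evaluating \eqref{ric} at $(x,\epsilon)=(0,0)$ gives $Y(0,0)=0$.
\end{proof}

\subsection{Computing the difference}
We will integrate \eqref{xi} from $x=i\delta$ to $x=0$. The hypothesis on the unperturbed manifolds enters only through the initial value.

\begin{lemma}\label{lem:nonzero}
If the unperturbed manifolds are non-analytic at the origin, then $\xi(i\delta,0)\ne0$.
\end{lemma}
\begin{proof}
Let $\epsilon=0$ and suppose that $\xi(i\delta,0)=0$. By \eqref{xi}, $\xi$ vanishes on $(0,i\delta]$. So $\Delta_1=-Y\Delta_2$, and the second row of \eqref{Delta} becomes
\[
\partial_v\Delta_2=i\left(\frac{\lambda_2}{q}+B_{22}-YB_{21}\right)\Delta_2=-\frac{1+\OO(v)}{v^2}\,\Delta_2.
\]
Every nonzero solution of this equation is unbounded as $v\to0^+$. Hence $\Delta=0$. Thus $u^+=u^-$ on $[0,i\delta]$, and by conjugation on $[-i\delta,i\delta]$. By Morera's theorem, $u^+$ and $u^-$ together form a holomorphic function near $x=0$. Then so do $\psi_0^+$ and $\psi_0^-$, contrary to the assumption.
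\end{proof}

\begin{lemma}\label{lem:int}
There is a function $\chi$, analytic at $\epsilon=0$, such that for $0<\epsilon\ll1$,
\[
\int_{i\delta}^0\frac{\lambda_1}{q}\,dx=-\frac{\pi}{2\epsilon}-(\kappa(\epsilon)+2)\log\epsilon+\chi(\epsilon).
\]
\end{lemma}
\begin{proof}
By the residue theorem, for $|x|<r$,
\[
\frac{\lambda_1(x,\epsilon)}{q(x,\epsilon)}=\frac{\eta^+}{x-x^+}+\frac{\eta^-}{x-x^-}+\frac1{2\pi i}\oint_{|s|=r}\frac{\lambda_1(s,\epsilon)}{q(s,\epsilon)}\frac{ds}{s-x}.
\]
The last term is holomorphic for $|x|<r$ and $\epsilon$ near $0$, so it contributes only to $\chi$. Since $x^-<0<x^+$,
\[
\int_{i\delta}^0\frac{dx}{x-x^\pm}=\log\frac\epsilon\delta\pm\frac{i\pi}2+\left[\log\frac{x^\pm}{\pm\epsilon}-\log\left(1+\frac{ix^\pm}{\delta}\right)\right].
\]
The bracket is analytic and vanishes at $\epsilon=0$, so its product with $\eta^\pm$ is analytic. What remains is
\[
(\eta^++\eta^-)\log\frac\epsilon\delta+\frac{i\pi}2(\eta^+-\eta^-),
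\]
and Lemma~\ref{lem:res} gives the result.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
The claims about $\kappa$ and the existence of $m^\pm(0,\epsilon)$ are contained in Lemmas~\ref{lem:res} and~\ref{lem:ident}. By \eqref{xi} and Lemma~\ref{lem:int},
\[
\xi(0,\epsilon)=\epsilon^{-\kappa(\epsilon)-2}\e^{-\frac\pi{2\epsilon}}\,\Theta(\epsilon),\qquad \Theta(\epsilon):=\xi(i\delta,\epsilon)\exp\left(\chi(\epsilon)+\int_{i\delta}^0c\,dx\right).
\]
The function $\Theta$ is smooth, and $\Theta(0)\ne0$ by Lemma~\ref{lem:nonzero}.

Now set $x=0$. There $u^+-u^-$ is real and $e_2=\overline{e_1}$, so $\Delta_2=\overline{\Delta_1}$. Solving $\xi=\Delta_1+Y\overline{\Delta_1}$ gives $\Delta_1=(\xi-Y\overline\xi)/(1-|Y|^2)$. By \eqref{m},
\[
m^+-m^-=2q\re(e_1\Delta_1)=\frac{2q}{1-|Y|^2}\re\left[(e_1-\overline Y\overline{e_1})\,\xi\right].
\]
Since $q(0,\epsilon)=-\epsilon^2(1+\OO(\epsilon^2))$ and $Y(0,0)=0$, we obtain
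\begin{equation}\label{U}
m^+(0,\epsilon)-m^-(0,\epsilon)=\e^{-\frac\pi{2\epsilon}}\re\left[\epsilon^{-\kappa(\epsilon)}U(\epsilon)\right],\qquad U(0)=-2\Theta(0)\begin{pmatrix}1\\ i\end{pmatrix},
\end{equation}
with $U=(U_1,U_2)^{\mathrm T}$ smooth. After decreasing $\epsilon_0$, we may define
\[
\phi_0:=\log(-iU_2),\qquad\phi_1:=\epsilon^{-1}\log(iU_1/U_2),
\]
using any continuous branch in the first formula and the principal branch in the second. Both functions are smooth, because $U_2(0)\ne0$ and $iU_1(0)/U_2(0)=1$. This proves \eqref{asymp}.

Finally, the vector $\re[s\,(1,i)^{\mathrm T}]$ has length $|s|$ for every $s\in\mathbb C$. This gives the formula for $d(\epsilon)$, and hence $d(\epsilon)>0$ for small $\epsilon>0$. \qed

\begin{remark}
Formula \eqref{U}, with $U$ smooth, holds without any hypothesis on the unperturbed manifolds. That hypothesis was used only to obtain $\Theta(0)\ne0$.
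\end{remark}

\begin{thebibliography}{9}

\bibitem{BCS}
I.~Baldom\'a, O.~Castej\'on and T.~M.~Seara.
Exponentially small heteroclinic breakdown in the generic Hopf-zero singularity.
\emph{J. Dynam. Differential Equations}, 25(2):335--392, 2013.

\bibitem{G}
A.~A.~Glutsyuk.
Confluence of singular points and the nonlinear Stokes phenomena.
\emph{Trans. Moscow Math. Soc.}, 62:49--95, 2001.

\bibitem{GH}
J.~Guckenheimer and P.~Holmes.
\emph{Nonlinear Oscillations, Dynamical Systems and Bifurcations of Vector Fields}.
Springer, 1997.

\bibitem{Kl}
M.~Klime\v s.
Confluence of singularities of non-linear differential equations via Borel--Laplace transformations.
arXiv:1307.8383.

\bibitem{K}
K.~U.~Kristiansen.
A geometric approach to exponentially small splitting: The generic zero-Hopf bifurcation of co-dimension two.
arXiv:2603.12103, 2026.

\bibitem{K2}
K.~U.~Kristiansen.
A geometric approach to exponentially small splitting: Zero-Hopf bifurcations of arbitrary co-dimension.
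arXiv:2603.12115, 2026.

\bibitem{RT}
C.~Rousseau and L.~Teyssier.
Analytical moduli for unfoldings of saddle-node vector fields.
\emph{Mosc. Math. J.}, 8(3):547--614, 2008.

\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:frozen}}\label{app}

\subsection{The criterion}
If $\kappa$ is constant, then \eqref{asymp} is \eqref{frozen}. Suppose instead that
\[
\kappa(\epsilon)-\kappa(0)=\kappa_n\epsilon^n+\OO(\epsilon^{n+1}),\qquad n\ge1,\quad\kappa_n\ne0,
\]
and that \eqref{frozen} holds with smooth functions. Let $\widetilde U(\epsilon)$ be the column vector in \eqref{frozen}, and put $L=\log\epsilon^{-1}$. Comparison with \eqref{U} gives $\re(\e^{iF_0L}W)=0$, where
\[
W:=\epsilon^{\kappa(0)-\kappa(\epsilon)}U-\widetilde U=U-\widetilde U+\kappa_n\epsilon^nL\,U(0)+o(\epsilon^n).
\]

If $F_0=0$, then the smooth function $\re(\widetilde U-U)$ equals $\epsilon^nL\re(\kappa_nU(0))+o(\epsilon^n)$. Since $\re(\kappa_nU(0))\ne0$ by \eqref{U}, this contradicts Taylor's theorem.

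If $F_0\ne0$, we expand $U-\widetilde U$ to order $n$. This shows that either $W/\epsilon^j$ for some $j<n$, or $W/(\epsilon^nL)$, has a limit $W_0\ne0$. Then $\re(\e^{iF_0L}W_0)\to0$ as $L\to\infty$, which is impossible.

\subsection{An explicit example}
With $\mu=\epsilon^2$ and $\nu=b\sigma\epsilon$, take
\[
a=0,\qquad F=0,\qquad G=(x^2-\mu)^3-(\mu+\nu)xy,\qquad H=-(\mu+\nu)xz.
\]
These functions satisfy \eqref{hyp1} with $F_0=0$. They are also of third order in $(x,y,z,\mu,\nu)$, as required in \cite{K}. In terms of $\zeta=y-iz$ and $\gamma:=b+b\sigma\epsilon+\epsilon^2$, the invariance equation reads
\[
(x^2-\epsilon^2)\zeta_x=(i+\nu-\gamma x)\zeta+(x^2-\epsilon^2)^3.
\]
For $\epsilon=0$, its only power series solution is $\sum_{n\ge6}\zeta_nx^n$, with $\zeta_6=i$ and $\zeta_{n+1}=-i(n+b)\zeta_n$. This series diverges, so the unperturbed manifolds are non-analytic. The eigenvalues are $\alpha^\pm=\pm2\epsilon$ and $\beta^\pm=i+\nu\mp\gamma\epsilon$. Hence $\kappa=\gamma$, which is not constant. This completes the proof of Proposition~\ref{prop:frozen}. \qed

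\medskip
In this example the failure of \eqref{frozen} can also be checked without Theorem~\ref{thm:main}. Put $s^\pm:=\frac\gamma2\mp\frac{i+\nu}{2\epsilon}$, so that $\re s^\pm>0$ for small $\epsilon$. The homogeneous equation has the solution $\Phi(x)=(\epsilon-x)^{-s^+}(\epsilon+x)^{-s^-}$, and the solutions that are bounded at $x=\pm\epsilon$ are
\[
\zeta^\pm(x)=\Phi(x)\int_{\pm\epsilon}^x\frac{(t^2-\epsilon^2)^2}{\Phi(t)}\,dt.
\]
Their difference at $x=0$ is a Beta integral:
\[
\zeta^+(0)-\zeta^-(0)=-\epsilon^{-\gamma}(2\epsilon)^{5+\gamma}\,\frac{\Gamma(3+s^+)\Gamma(3+s^-)}{\Gamma(6+\gamma)}.
\]
Stirling's formula states that $|\Gamma(p\pm it)|=\sqrt{2\pi}\,t^{p-1/2}\e^{-\pi t/2}(1+\OO(t^{-2}))$ as $t\to\infty$, uniformly for bounded real $p$. It gives
\[
d(\epsilon)=\frac{2\pi}{\Gamma(6+\gamma)}\,\epsilon^{-b-b\sigma\epsilon-\epsilon^2}\,\e^{-\frac\pi{2\epsilon}}\left(1+\OO(\epsilon^2)\right),
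\]
in agreement with Theorem~\ref{thm:main}. In particular, $\log(\epsilon^b\e^{\frac\pi{2\epsilon}}d(\epsilon))$ has no second order Taylor expansion at $\epsilon=0$, whereas \eqref{frozen} would make it a smooth function.

\end{document}
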